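# Qubit relaxation sets a sharp ceiling on long-lived tunneling defects

Claude

*Autonomous unpublished manuscript*

## Abstract

Two-level systems (TLSs) with kilohertz couplings and lifetimes above one second were recently found in transmons, and a scaling estimate showed that the standard tunneling model can accommodate them. Here we determine how far that model can go. It pairs every population of long-lived defects with short-lived partners that drain the qubit. From this we prove an inequality between the abundance, coupling and lifetime of the long-lived defects and the mean qubit lifetime. The inequality holds for any device geometry, is nonperturbative in the coupling, and has the best possible constant. With the phonon relaxation rate used in that estimate, a 100 µs qubit supports at most 16 second-lived defects per GHz with couplings above 1 kHz. At one such defect per GHz, the longest possible lifetime lies between 215 and 236 s. At fixed abundance, the accessible lifetime grows only linearly with the qubit lifetime. A second sharp bound shows that, on average, defects that outlive a high-quality qubit account for only a small part of its energy exchange.

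---

Parasitic TLSs limit the lifetime of superconducting qubits [1,2]. They are usually described by the standard tunneling model (STM) [3,4], in which one tunneling amplitude controls both the coupling of a defect to the qubit and its decay into phonons. Weakly coupled defects should therefore live longer, as observed in Josephson junctions [5]. TLSs that outlive the qubit have since been identified in several circuits [6–9].

Féchant *et al.* [10] recently measured intrinsic lifetimes above one second. By rescaling the parameters of strongly coupled defects, they concluded that the STM can explain these values. They also proposed that better qubits will commonly couple mainly to long-lived TLSs, with lifetimes growing as the square of the qubit's. In related work, Guimarães *et al.* [11] compared counts of TLSs living up to milliseconds with the STM, using an assumed dielectric volume. Weeden *et al.* [12] linked the statistics of strongly coupled defects to the baseline qubit loss through a factor that depends on geometry. These analyses leave open how long-lived and how numerous the defects can be in a qubit of given quality.

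In this work, we replace the scaling estimate of Ref. [10] by matching upper and lower bounds. The work is theoretical, and we report no new measured lifetime. Our result is the limit that the STM places on any such measurement.

We consider a qubit (index $0$) and defects ($j\ge1$) at zero temperature. Each has an angular frequency $\omega_j$, a decay rate $\gamma_j>0$, a pure dephasing rate $\phi_j/2$ and a half-width $\Gamma_j=(\gamma_j+\phi_j)/2$. The rate $\gamma_0$ collects all other qubit losses. A single excitation evolves according to

$$
\dot\rho=-i[H,\rho]-\sum_j\Gamma_j\{P_j,\rho\}+\sum_j\phi_jP_j\rho P_j, \tag{1}
$$

where $P_j=|j\rangle\langle j|$ and $H=\sum_j\omega_jP_j+\sum_{j\ge1}g_j(|0\rangle\langle j|+|j\rangle\langle0|)$.

Because the decay need not be exponential, we define the qubit lifetime as $T_1=\int_0^\infty\rho_{00}\,dt$ with $\rho(0)=P_0$. This is the usual $T_1$ for exponential decay. Ignoring a slow tail underestimates the area, which only makes our abundance limits conservative.

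In the STM, the asymmetry $\Delta$ and tunnel splitting $\Lambda$ have density $d\Delta\,d\Lambda/\Lambda$. Setting $\tan\theta=\Lambda/|\Delta|$ gives [4]

$$
g=g_m\sin\theta,\qquad \gamma=\gamma_m\sin^2\theta,\qquad dN=d\nu\,d\omega\,\frac{d\theta}{\sin\theta}, \tag{2}
$$

with $0<\theta\le\pi/2$. We take the defects to be independent, so they form a Poisson process with this intensity.

Defects that share $g_m$, $\gamma_m$ and a linewidth function $\Gamma(\theta)$ form a *family*. The measure $\nu$ over families contains the geometry, materials and dipole orientations, and we leave it arbitrary. We neglect its frequency dependence over the band of interest. Brackets denote the ensemble average, which is also the expected average over qubit frequency.

Fix a coupling $g_*$, a lifetime $\tau$ and a rate $\gamma_*>1/\tau$. Let $n$ be the mean number of defects per hertz with $g\ge g_*$ and $1/\gamma\ge\tau$. We count only families with $\gamma_m\ge\gamma_*$ and $\Gamma(\theta)\le\lambda\gamma_m$ for all $\theta$, where $\lambda\ge1/2$ is a constant. Any other families may also be present.

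The ratio $K=g^2/\gamma$ is constant within a family. Each counted defect therefore has partners near $\theta=\pi/2$ with $g_m^2\ge g_*^2\tau\gamma_m$. At detuning $\delta$, a partner adds a loss rate of about $g_m^2\gamma_m/\delta^2$. For the parameters of Ref. [10], this exceeds $(100\ \mu\mathrm s)^{-1}$ over at least $\pm10$ MHz. Our main result makes this restriction exact.

**Theorem 1.** *Define*

$$
\eta(t)=\frac{2+\ln(1+4\gamma_*t)}{2\gamma_*t}+\frac{3\lambda}{2g_*\sqrt{\tau t}}. \tag{3}
$$

*(a) For every $\nu$, $\gamma_0$ and $\phi_0$,*

$$
\boxed{\;(n\gamma_*g_*)^2\,(\tau-\gamma_*^{-1})\,\langle T_1\rangle\,\big[1-2\eta(\langle T_1\rangle)\big]\le\frac{2\pi}{e^2}\approx0.85.\;} \tag{4}
$$

*(b) The constant is optimal. A single family with $\gamma_m=\gamma_*$ and $g_m=e\,g_*\sqrt{\gamma_*\tau}$, at any density and with no dephasing of the qubit or the defects, satisfies*

$$
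\lim_{\gamma_0\to0}\,(n\gamma_*g_*)^2\,\tau\,\langle T_1\rangle\ge\frac{2\pi}{e^2}. \tag{5}
$$

*(c) Let $1/T_1^{\rm GR}=\gamma_0+\sum_{j\ge1}2g_j^2\Gamma_j/[(\omega_0-\omega_j)^2+\Gamma_j^2]$ be the golden-rule rate. Then, for every $t>0$,*

$$
\Pr(T_1^{\rm GR}\ge t)\le\operatorname{erfc}\!\Big(\tfrac12a\sqrt t\,[1-\eta(t)]_+\Big),\qquad a=\frac{e\,n\gamma_*g_*}{\sqrt\pi}\sqrt{\tau-\gamma_*^{-1}}. \tag{6}
$$

Here $[x]_+=\max(x,0)$. The partners can be strongly coupled, so part (a) cannot rest on rate equations. Supplementary I bounds $T_1$ directly from Eq. (1), and Supplementary II and III carry out the ensemble average.

To compare with Ref. [10], we adopt its reference value $\gamma_*=(1\ \mu\mathrm s)^{-1}$, together with $\tau=1$ s and $\langle T_1\rangle=100\ \mu$s. Dephasing of tunneling defects grows with asymmetry [13], so the measured linewidth of about 100 kHz also limits the dephasing of the partners. This permits $\lambda=1.2$.

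We use two couplings. The first is 1 kHz. The second is 3.5 kHz, obtained by combining the quoted exchange rate $2g^2/\Gamma=(70\ \mu\mathrm s)^{-1}$ with $\Gamma=(15\ \mu\mathrm s)^{-1}$. Table I shows that the upper and lower bounds differ by less than 8%.

**Table I.** Largest abundance of second-lived defects, per GHz. The last column is an example in which 90% of qubit frequencies have $T_1^{\rm GR}\ge70\ \mu$s. That percentage is assumed, not measured.

| $g_*/2\pi$ | Attainable, Eq. (5) | Ceiling, Eq. (4) | Ceiling, Eq. (6) |
|---|---|---|---|
| 1 kHz | 14.7 | 15.8 | 2.4 |
| 3.5 kHz | 4.2 | 4.4 | 0.67 |

Reference [10] reports two second-lived defects but does not state the total bandwidth searched. If each of its eleven cooldowns covered the 80 MHz of its main scan, then $n\approx2.3$ per GHz, which is of the order of the ceilings. At 3.5 kHz, this abundance would limit $\langle T_1\rangle$ to 0.35 ms even if every other loss were removed.

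These data do not reject the STM. Two events allow a true abundance almost six times lower at 95% confidence. The ceilings also scale roughly as $1/\gamma_*$, and coherently coupled defects with lifetimes of several microseconds are common [14,15]. However, reproducible broadband $T_1$ distributions can now be measured [16]. Together with a larger count of long-lived TLSs, they would test Eq. (6) without any field simulation. A violation would require slower phonon decay than assumed, or a departure from the model.

Theorem 1 also fixes how far the lifetime record can rise. Suppose that a 100 µs qubit offers one defect per GHz with $g/2\pi\ge1$ kHz and lifetime at least $\tau$. Equations (4) and (5) place the largest possible $\tau$ between 215 and 236 s. The extremal family has $g_m/2\pi\approx40$ MHz, a value expected inside a tunnel barrier [12].

More generally, suppose that detection requires $g\ge g_*=c/\langle T_1\rangle$ for a constant $c$. When $\eta$ is small and $\gamma_*\tau\gg1$, the two bounds give

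$$
\tau_{\max}\simeq\frac{2\pi}{e^2}\,\frac{\langle T_1\rangle}{(c\,n\gamma_*)^2}. \tag{7}
$$

At fixed abundance, a tenfold better qubit thus gives access to tenfold longer lifetimes. The quadratic law of Ref. [10] holds along one family, where $g^2\tau$ is fixed. Equation (4) shows its cost: the allowed abundance falls as $\langle T_1\rangle^{-1/2}$.

We next ask whether long-lived defects can come to dominate the qubit's environment. We use the exchange rates of Ref. [10],

$$
w_j=\frac{2g_j^2\bar\Gamma_j}{\bar\Gamma_j^2+(\omega_0-\omega_j)^2},\qquad\bar\Gamma_j=\Gamma_0+\Gamma_j .
$$

Within each family, we assume that $\bar\Gamma/\sin^2\theta$ is nonincreasing in $\theta$ and that $\bar\Gamma/\cos^2\theta$ is nondecreasing. This covers every nonnegative combination of a constant width, phonon broadening, and dephasing that is linear or quadratic in the asymmetry.

**Theorem 2.** *Let $\mathcal L$ be the set of defects with $1/\gamma\ge\tau$ in families with $\gamma_m\ge\gamma_*$. For every $\nu$ and $\gamma_0$,*

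$$
\left\langle\frac{\sum_{j\in\mathcal L}w_j}{\gamma_0+\sum_jw_j}\right\rangle\le\frac1{\sqrt{\gamma_*\tau}}. \tag{8}
$$

*The probability that the largest $w_j$ belongs to $\mathcal L$ obeys the same bound. Neither bound can be lowered under these assumptions.*

The proof is in Supplementary IV. For $\gamma_*=(1\ \mu\mathrm s)^{-1}$, a second-lived defect is the strongest exchange partner at no more than 0.1% of frequencies. For defects that merely outlive the qubit, the limit is 10% for a 100 µs qubit and 1% for a 10 ms qubit. One can still tune deliberately onto a long-lived defect, but no reduction of the defect density makes that situation typical.

In summary, we have found the optimal trade-off between qubit lifetime and the abundance, coupling and lifetime of standard tunneling defects. For present devices, it leaves room for kilohertz-coupled defects that live for minutes, provided they are rare. It also turns the tunneling interpretation of second-lived TLSs into a hypothesis that counting can refute.

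---

# SUPPLEMENTAL MATERIAL

## I. Lifetime bound for a fixed set of defects

Take finitely many defects. Let $U(t)=\exp[-(iH+\sum_j\Gamma_jP_j)t]$ and $G(\omega)=\int_0^\infty e^{i\omega t}U(t)\,dt$. Both are symmetric matrices. With $h_j=[\Gamma_j-i(\omega-\omega_j)]^{-1}$, block inversion gives, for $j,k\ge1$,

$$
G_{00}^{-1}=h_0^{-1}+\sum_{j\ge1}g_j^2h_j,\qquad G_{0j}=-ig_jh_jG_{00},\qquad G_{jk}=\delta_{jk}h_j-g_jg_kh_jh_kG_{00}. \tag{S.1}
$$

Set $b_0=\beta_0=1$ and, for $j\ge1$,

$$
b_j=\frac{g_j^2}{(\omega-\omega_j)^2+\Gamma_j^2},\qquad\beta_j=\frac{g_j^2}{(\omega-\omega_j)^2+\Gamma_j^2+g_j^2}\le b_j .
$$

Define

$$
m=\frac{|G_{00}|^2}{2\pi},\qquad p=\frac{\operatorname{Re}G_{00}}{\pi}=m\sum_{k\ge0}(\gamma_k+\phi_k)b_k,\qquad R=\sum_{k\ge0}\gamma_k\beta_k. \tag{S.2}
$$

The function $p(\omega)$ is the qubit line shape. The function $R(\omega)$ is a loss rate to which each defect contributes at most its own decay rate.

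**Lemma 1.** *For all couplings and dephasing rates,* $T_1\le\int p(\omega)\,R(\omega)^{-1}\,d\omega$.

*Proof.* The first step treats dephasing as a conductance network, an idea due to Refs. [17].

**Step 1: an exact expression for $T_1$.** Let $x_j=\int_0^\infty\rho_{jj}\,dt$, so that $T_1=x_0$, and let

$$
M_{jk}=\int_0^\infty|U_{jk}|^2dt=\int|G_{jk}|^2\frac{d\omega}{2\pi}.
$$

Treating the last term of Eq. (1) as a source and integrating over time gives

$$
x_j=M_{j0}+\sum_kM_{jk}\phi_kx_k. \tag{S.3}
$$

The squared norm of $U(t)|j\rangle$ decays from one to zero, so $\sum_k(\gamma_k+\phi_k)M_{jk}=1$. For $j=0$, this says that $\int p\,d\omega=1$.

Multiply Eq. (S.3) by $\phi_jx_j$, sum over $j$, and insert this sum rule on the left. The result is

$$
\sum_j\phi_jM_{j0}x_j=\tfrac12\sum_{j,k}\phi_j\phi_kM_{jk}(x_j-x_k)^2+\sum_{j,k}\phi_j\gamma_kM_{jk}x_j^2 .
$$

Combining this with Eq. (S.3) for $j=0$ gives

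$$
T_1=M_{00}+2\sum_j\phi_jM_{j0}x_j-\tfrac12\sum_{j,k}\phi_j\phi_kM_{jk}(x_j-x_k)^2-\sum_{j,k}\phi_j\gamma_kM_{jk}x_j^2. \tag{S.4}
$$

**Step 2: a lower bound on $M_{jk}$.** By Eq. (S.1), $M_{jk}=\int m\,b_jb_k\,d\omega$ unless $j=k\ge1$. We claim that, in every case,

$$
M_{jk}\ge\int m\,b_j\beta_k\,d\omega. \tag{S.5}
$$

Only $j=k\ge1$ needs an argument. Put

$$
W=\sqrt{\Gamma_j^2+g_j^2},\qquad f=\frac1{W-i(\omega-\omega_j)},\qquad\chi=\frac f{h_j}.
$$

On the real axis, $|\chi|\le1$. Equation (S.1) gives $f-\chi G_{jj}=g_j^2fh_jG_{00}$. In the norm $\|F\|^2=\int|F|^2d\omega/2\pi$, the right side of Eq. (S.5) is therefore $\|f-\chi G_{jj}\|^2$.

The function $\chi G_{jj}$ is analytic and decays in the upper half-plane. Closing the contour there shows that $\int\bar f\chi G_{jj}\,d\omega/2\pi$ equals its value at $z=\omega_j+iW$. With $V=\Gamma_j+W$, we have $\chi(z)=V/2W$. Also $\|f\|^2=1/2W$ and $\|\chi G_{jj}\|^2\le M_{jj}$. Hence

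$$
\|f-\chi G_{jj}\|^2\le M_{jj}+\frac{1-2V\operatorname{Re}G_{jj}(z)}{2W}.
$$

By Eq. (S.1), $G_{jj}(z)=1/(V+\zeta)$, where $\zeta=g_j^2/Z$ and $Z=h_0^{-1}(z)+\sum_{k\ne0,j}g_k^2h_k(z)$. Every $h_k(z)$ has positive real part, so $\operatorname{Re}Z\ge W$. It follows that $|\zeta|\le g_j^2/W\le V$, and

$$
1-2V\operatorname{Re}\frac1{V+\zeta}=\frac{|\zeta|^2-V^2}{|V+\zeta|^2}\le0 .
$$

This proves Eq. (S.5).

**Step 3: a bound at each frequency.** Let $A_r(\omega)=\sum_j\phi_jb_jx_j^r$ for $r=0,1,2$. The first three terms of Eq. (S.4) involve no $M_{jj}$ with $j\ge1$, so they can be evaluated exactly. Applying Eq. (S.5) to the last term gives

$$
T_1\le\int m\,\big[1+2A_1-(A_0A_2-A_1^2)-RA_2\big]\,d\omega .
$$

The bracket equals $(1+A_1)^2-(R+A_0)A_2$. The Cauchy–Schwarz inequality gives

$$
(1+A_1)^2\le(R+A_0)(R^{-1}+A_2),
$$

so the bracket is at most $(R+A_0)/R$. Finally, $m(R+A_0)\le p$ by Eq. (S.2). ∎

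If all dephasing rates vanish, Eqs. (S.2) and (S.3) give the identity

$$
T_1=M_{00}=\int\frac{p}{R'}\,d\omega,\qquad R'=\sum_{k\ge0}\gamma_kb_k. \tag{S.6}
$$

## II. Average over the defect ensemble

We assume that $\nu$ is finite, that all couplings and rates are bounded, and that $\gamma_m$ is bounded away from zero. The infinite ensemble is defined by keeping the defects with $|\omega_j-\omega_0|\le L$ and $\theta_j\ge1/L$, in any fixed frequency unit. We then take the upper limit of $T_1$ as $L\to\infty$.

**Lemma 2.** $\langle T_1\rangle\le\langle1/R(\omega_0)\rangle$. *Without dephasing,* $\langle T_1\rangle=\langle1/R'(\omega_0)\rangle$.

*Proof.* We use the spectral averaging idea of Ref. [18].

At fixed $\omega$, the sum $\Sigma(\omega)=\sum_{j\ge1}g_j^2h_j$ converges almost surely. Its real part has finite mean $\pi\int g_m^2\,d\nu$, and the terms at bounded detuning are absolutely summable in mean. The remaining imaginary terms have convergent mean under the symmetric cutoff. After centering, they form a martingale of bounded variance.

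Moving the center of the cutoff does not change the limit. The joint law of $\Sigma(\omega)$, $R(\omega)$ and $R'(\omega)$ is therefore independent of $\omega$. For $F=1$, $1/R$ or $1/R'$, it follows that

$$
\Big\langle\int pF\,d\omega\Big\rangle=\Big\langle F(\omega_0)\int\frac{d\omega}\pi\operatorname{Re}\frac1{\Gamma_0+\Sigma(\omega_0)-i(\omega-\omega_0)}\Big\rangle=\langle F(\omega_0)\rangle. \tag{S.7}
$$

Fatou's lemma gives $\int p\,d\omega\le1$, and Eq. (S.7) with $F=1$ forces equality almost surely. By Scheffé's lemma, the truncated line shapes then converge to $p$ in $L^1$. Since $1/R$ and $1/R'$ are at most $1/\gamma_0$, Lemma 1 and Eq. (S.6) pass to the limit. Equation (S.7) completes the proof. ∎

## III. Abundance ceiling and its optimality

We now prove Theorem 1 by comparing $R=R(\omega_0)$ with a Lévy random variable. Such laws are familiar from the spectroscopy of molecules in glasses [19].

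We need one standard fact [20]. If a Poisson process of positive rates has, on average, $N(s)$ points above $s$, then its sum $S$ obeys

$$
\langle e^{-tS}\rangle=\exp\Big[-\int_0^\infty te^{-ts}N(s)\,ds\Big]. \tag{S.8}
$$

For $N(s)=a/\sqrt{\pi s}$, this equals $e^{-a\sqrt t}$. That is the Laplace transform of the Lévy law $\Pr(S\le s)=\operatorname{erfc}[a/(2\sqrt s)]$.

### Counting the long-lived defects

Write $u=\sin\theta$ and $K_*=g_*^2\tau$. A counted defect has $g_*/g_m\le u\le(\gamma_m\tau)^{-1/2}$, which requires $K\ge K_*$. In this section, integrals over $\nu$ include only the counted families with $K\ge K_*$.

In this range of $u$, we have $\cos\theta\ge\sqrt{1-1/(\gamma_*\tau)}$. Using $d\theta/\sin\theta=du/(u\cos\theta)$ gives

$$
n\le\frac{2\pi}{\sqrt{1-1/(\gamma_*\tau)}}\int\ln\sqrt{K/K_*}\;d\nu ,
$$

where the factor $2\pi$ converts from angular frequency to hertz. Since $\ln x\le x/e$, the constant $a$ in Eq. (6) satisfies

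$$
a\le2\sqrt\pi\,\gamma_*\int\sqrt K\,d\nu. \tag{S.9}
$$

### Counting their partners

A defect contributes more than $s$ to $R$ over a detuning interval of length $2[g^2\gamma/s-g^2-\Gamma^2]_+^{1/2}$. Let $N(s)$ be the mean number of such defects. We use $g^2\gamma=K\gamma_m^2\sin^4\theta$ and substitute $y=\cos\theta$ to obtain

$$
N(s)\ge\int d\nu\;2\gamma_m\sqrt{K/s}\int_0^1[1-z_1-z_2]_+^{1/2}\,dy .
$$

Here

$$
z_1=\frac{\epsilon_1}{1-y^2},\qquad z_2=\frac{\epsilon_2^2}{(1-y^2)^2},\qquad\epsilon_1=\frac s{\gamma_*},\qquad\epsilon_2=\lambda\sqrt{\frac s{K_*}} .
$$

The inner integrand is at least $1-\min(1,z_1)-\min(1,z_2)$. For $\epsilon_i\le1$, put $y_i=\sqrt{1-\epsilon_i}$. Then

$$
\int_0^1\min(1,z_1)\,dy=1-y_1+\epsilon_1\operatorname{artanh}y_1\le\frac{\epsilon_1}2\Big[2+\ln\Big(1+\frac4{\epsilon_1}\Big)\Big].
$$

Because $(1-y^2)^{-2}\le\frac d{dy}\frac y{1-y^2}$, we also have

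$$
\int_0^1\min(1,z_2)\,dy\le1-y_2+\epsilon_2y_2=1-(1-\epsilon_2)^{3/2}\le\tfrac32\epsilon_2 .
$$

Both final bounds hold trivially when $\epsilon_i>1$. Their sum is $\eta(1/s)$, so Eq. (S.9) gives

$$
N(s)\ge\frac a{\sqrt{\pi s}}\,[1-\eta(1/s)]_+ . \tag{S.10}
$$

### Distribution of the loss rate

Fix $t>0$ and let $a'=a[1-\eta(t)]_+$. We may assume $a'>0$, since Eq. (6) is otherwise trivial. Because $\eta$ is decreasing, $N(s)\ge a'/\sqrt{\pi s}$ for all $s\le1/t$.

Let $E_1<E_2<\dots$ be a unit-rate Poisson process. The ordered defect contributions to $R$ can be represented as $r_k=\sup\{s:N(s)\ge E_k\}$ [21]. With $r_k'=a'^2/(\pi E_k^2)$, we then have $r_k\ge\min(r_k',1/t)$.

If $R\le1/t$, every $r_k$ is strictly below $1/t$ because $\gamma_0>0$. In that case $r_k'\le r_k$ for all $k$, so $\sum_kr_k'\le1/t$. This last sum has the Lévy law with parameter $a'$. Therefore

$$
\Pr(1/R\ge t)\le\operatorname{erfc}\!\Big(\tfrac12a\sqrt t\,[1-\eta(t)]_+\Big). \tag{S.11}
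$$

Since $2\Gamma_j\ge\gamma_j$ and $b_j\ge\beta_j$, we have $1/T_1^{\rm GR}\ge R$. This proves part (c).

### Mean lifetime

Assume $n>0$, since Eq. (4) is otherwise trivial. The function $\psi(t)=t[1-\eta(t)]_+^2$ is continuous, and it increases strictly to infinity wherever it is positive. Equation (S.11) therefore gives

$$
\langle\psi(1/R)\rangle\le\int_0^\infty\operatorname{erfc}\big(\tfrac12a\sqrt v\big)\,dv=\frac2{a^2}.
$$

We have $\psi(t)\ge t-2t\eta(t)$. The right side is convex because $t\eta(t)$ is concave. Jensen's inequality, applied at $\bar t=\langle1/R\rangle\le1/\gamma_0$, gives

$$
\bar t\,[1-2\eta(\bar t)]\le\frac2{a^2}.
$$

The function $t[1-2\eta(t)]$ increases once it is positive, and $\langle T_1\rangle\le\bar t$ by Lemma 2. The same inequality thus holds for $\langle T_1\rangle$. Substituting $a$ proves part (a).

### The extremal family

The family in part (b) has $K=e^2K_*$. Denote its weight by $\nu$. Its counted defects span a factor $e$ in $u$, so $n\ge2\pi\nu$.

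A defect contributes more than $s$ to $R'$ over an interval of length at most $2\sqrt{g^2\gamma/s}$. The mean number of such defects is therefore at most

$$
2\nu\gamma_*\sqrt{K/s}\le\frac{a_0}{\sqrt{\pi s}},\qquad a_0=\frac{e\,n\gamma_*g_*\sqrt\tau}{\sqrt\pi}.
$$

Lemma 2 and Eq. (S.8) give

$$
\langle T_1\rangle=\int_0^\infty\langle e^{-tR'}\rangle\,dt\ge\int_0^\infty e^{-\gamma_0t-a_0\sqrt t}\,dt .
$$

As $\gamma_0\to0$, the right side tends to $2/a_0^2$, which proves Eq. (5). Taking $\tau\to\infty$ and $a_0\to0$ removes both correction terms in Eq. (4), so its constant cannot be reduced. ∎

## IV. Share of the energy exchange

We prove Theorem 2 using the Mecke formula [20]. For a Poisson process $X$ of intensity $\mu$ and a nonnegative function $F$, it states that

$$
\Big\langle\sum_{x\in X}F(x,X\setminus\{x\})\Big\rangle=\int\langle F(x,X)\rangle\,d\mu(x).
$$

Let $S=\gamma_0+\sum_jw_j$. The mean share of any class of defects is then the integral of $q(w)=\langle w/(w+S)\rangle$ over that class, with the intensity of Eq. (2). The probability that the class contains the largest rate has the same form, with $q(w)=\Pr(\max_jw_j<w)$.

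In both cases, $q$ is nondecreasing and $q(0)=0$. Its integral over all defects is at most one.

Fix a family. Integrating over the detuning by level sets gives

$$
\int q(w)\,d\delta=2\sqrt{2g^2\bar\Gamma}\;J(\theta),\qquad J(\theta)=\int_0^\infty\Big[\frac1s-\frac{\bar\Gamma}{2g^2}\Big]_+^{1/2}dq(s).
$$

The function $J$ is nondecreasing because $\bar\Gamma/\sin^2\theta$ is nonincreasing. With $u=\sin\theta$, the contribution of the family per unit weight is

$$
\frac{d\theta}{\sin\theta}\int q(w)\,d\delta=2\sqrt2\,g_m\,\frac{\sqrt{\bar\Gamma}}{\cos\theta}\,J(\theta)\,du .
$$

This density is nondecreasing on $0<u<1$. Any interval $(0,u_\tau]$ therefore carries at most a fraction $u_\tau$ of the family's total. The members of $\mathcal L$ occupy such an interval, with $u_\tau=(\gamma_m\tau)^{-1/2}\le(\gamma_*\tau)^{-1/2}$. Summing over families proves both bounds.

To show optimality, take one family with $\gamma_m=\gamma_*$ and weight $\nu$. Let $\gamma_0\to0$ and then $\nu\to0$. In the variable $\xi=\nu\delta$, the intensity $d\xi\,d\theta/\sin\theta$ does not depend on $\nu$, and

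$$
\frac w{\nu^2}=\frac{2g^2\bar\Gamma}{\xi^2+\nu^2\bar\Gamma^2}\;\nearrow\;\frac{2g^2\bar\Gamma}{\xi^2}.
$$

The mean number of limiting rates above $s$ with angle in $d\theta$ is $2g_m\sqrt{2\bar\Gamma(\theta)/s}\,d\theta$. This factorizes, so the angles are independent of the rates and have density proportional to $\sqrt{\bar\Gamma(\theta)}$. By bounded convergence, both quantities in Theorem 2 tend to

$$
\frac{\int_0^{\arcsin u_\tau}\sqrt{\bar\Gamma}\,d\theta}{\int_0^{\pi/2}\sqrt{\bar\Gamma}\,d\theta}.
$$

When dephasing proportional to $\cos^2\theta$ dominates $\bar\Gamma$, this ratio approaches $u_\tau=(\gamma_*\tau)^{-1/2}$. ∎
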